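\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title[Equivalence of universality limits]{Universality for ratios of random characteristic polynomials is equivalent to local universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the orthogonal polynomial ensembles of an arbitrary measure, we prove that averages of ratios of characteristic polynomials have the universal bulk limit if and only if the reproducing kernel has the sine kernel limit, and if and only if the particles converge to the sine process. For varying measures and an arbitrary limit process, we prove that convergence of the particles is equivalent to convergence of the averages up to a deterministic factor.
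\end{abstract}
\maketitle

\section{Introduction}
\subsection{Formulation of the problem}

Let $\mu$ be a positive measure on $\R$ with finite moments and at least $n$ points in its support. The orthogonal polynomial ensemble $(\mu,n)$ consists of $n$ random particles with distribution
$$
\frac1{Z_n}\prod_{j<l}(x_j-x_l)^2\prod_{j=1}^nd\mu(x_j).
$$
Its characteristic polynomial is $D_n(z)=\prod_j(z-x_j)$, and we write $\av{\cdot}$ for expectation. We study the averages
\begin{equation}\label{averages}
\av{\frac{D_n(\alpha_1)\cdots D_n(\alpha_k)}{D_n(\beta_1)\cdots D_n(\beta_k)}}
\end{equation}
on the scale of the distance between neighboring particles.

Unlike a correlation function, \eqref{averages} depends on all the particles, however distant. We ask whether universality of the local statistics nevertheless suffices for universality of \eqref{averages}. We show that it is necessary and sufficient, with no regularity assumption on the measure.

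\subsection{Motivation and remarks on related works}

Averages of characteristic polynomials appear in quantum chaos \cite{AS} and in conjectures on the Riemann zeta function \cite{KS}. Baik, Deift and Strahov \cite{BDS} expressed \eqref{averages} as a determinant. Strahov and Fyodorov \cite{SF} found its bulk limit for weights with a polynomial potential, and Vanlessen \cite{V} treated a singularity at the origin.

Building on Lubinsky's work on the reproducing kernel \cite{L}, Breuer and Strahov \cite[Theorem 1.2]{BS} obtained the bulk limit at a point $x$ under three hypotheses: $\mu$ has a bounded density $w$ near $x$; $x$ is a Lebesgue point of $w$ with $w(x)>0$; and the rescaled kernel converges to the sine kernel locally uniformly on $\C^2$. They left open the case of singular measures, for which sine kernel limits also occur \cite{B}. Breuer, Last and Simon \cite[Section 3]{BLS} extended the underlying Cauchy transform asymptotics to strong Lebesgue points of compactly supported measures, on the scale $1/n$. This permits a singular part, but still requires a positive density at $x$.

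The kernel itself is now well understood. Eichinger, Luki\'c and Simanek \cite{ELS} derived the sine kernel limit from the boundary behavior of the Stieltjes transform of $\mu$. Eichinger, Luki\'c and Woracek \cite{ELW} characterized all limits with a regularly varying scale, for determinate moment problems.

A second line of work treats the rescaled $D_n$ as a random entire function. Its bulk limit is the stochastic zeta function of Chhaibi, Najnudel and Nikeghbali \cite{CNN}. The general theorems of \cite{CHNNR,NN} deduce convergence in distribution of such functions from convergence of their zeros, given additional estimates for the number of zeros in long intervals. Bufetov and Lazag \cite{BL} studied averages of regularized ratios for the limiting determinantal processes. We borrow from these papers the splitting of the product into a near part and a centered far part. The far part is controlled here by an inequality valid for every orthogonal polynomial ensemble, so no additional estimates have to be assumed.

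\subsection{Description of the main results}

Let $p_0,p_1,\ldots$ be the orthonormal polynomials of $\mu$ and let $K_n(a,b)=\sum_{j<n}p_j(a)p_j(b)$. Put $\Omega=\C\times(\C\setminus\R)$ and
$$
\bS(a,b)=\frac{\sin\pi(a-b)}{\pi(a-b)},\qquad
\bF(\alpha,\beta)=\begin{cases}e^{i\pi(\beta-\alpha)},&\im\beta>0,\\ e^{-i\pi(\beta-\alpha)},&\im\beta<0.\end{cases}
$$
For a function $F$ on $\Omega$, define a function on $\Omega^k$ by
\begin{equation}\label{Fk}
F^{(k)}=\det\left(\frac{F(\alpha_j,\beta_l)}{\beta_l-\alpha_j}\right)_{j,l=1}^k\Big/\det\left(\frac1{\beta_l-\alpha_j}\right)_{j,l=1}^k,
\end{equation}
extended by continuity to coinciding arguments. By Cauchy's determinant formula, $\bF^{(k)}$ is the limit found in \cite{BS}.

The sine process is the determinantal process with kernel $\bS$ with respect to Lebesgue measure. The stochastic zeta function is $\zeta(z)=\lim_{T\to\infty}\prod_{|t|\le T}(1-z/t)$, the product being over the points of that process. Point configurations carry the vague topology, and entire functions the topology of locally uniform convergence. We call $\mu$ \emph{flat at $x$} if
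$$
\lim_{\varepsilon\downarrow0}\frac{\mu(x+\varepsilon I)}{\mu(x+\varepsilon J)}=\frac{|I|}{|J|}
$$
for all bounded intervals $I,J$ of positive length.

The following known result is used only for the two corollaries.

\begin{thm}[{\cite[Theorems 1.3 and 1.6]{ELW}}]\label{ELWthm}
Let $\mu$ have infinite support and a determinate moment problem. Suppose that $g$ is regularly varying at infinity with index $\theta>0$, and that as $r\to\infty$
$$
g(r)\mu\big((x-\tfrac1r,x)\big)\to\sigma_-,\qquad g(r)\mu\big([x,x+\tfrac1r)\big)\to\sigma_+,
$$
where $0<\sigma_-+\sigma_+<\infty$. Let $h$ be an asymptotic inverse of $g$ and $\tau_n=h(K_n(x,x))$. Then $K_n(x+a/\tau_n,x+b/\tau_n)/K_n(x,x)$ converges locally uniformly on $\C^2$ to an explicit kernel $L_{\sigma_-,\sigma_+,\theta}$, and $L_{1,1,1}=\bS$.
\end{thm}

Our first main result concerns a fixed measure.

\begin{thm}\label{fixed}
Let $\mu$ be any measure on $\R$ with finite moments and infinite support. Let $x\in\R$ and $0<\tau_n\to\infty$. The following are equivalent.
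\begin{enumerate}
\item[(a)] For all real $a,b$,
$$\frac{K_n(x+a/\tau_n,x+b/\tau_n)}{K_n(x,x)}\to\bS(a,b).$$
\item[(b)] The points $\tau_n(x_j-x)$ converge in distribution to the sine process.
\item[(c)] For all $\alpha\in\R$ and $\beta\in\C\setminus\R$,
$$\av{\frac{D_n(x+\alpha/\tau_n)}{D_n(x+\beta/\tau_n)}}\to\bF(\alpha,\beta).$$
\item[(d)] For every $k$, locally uniformly on $\Omega^k$,
$$\av{\prod_{j=1}^k\frac{D_n(x+\alpha_j/\tau_n)}{D_n(x+\beta_j/\tau_n)}}\to\bF^{(k)}.$$
\item[(e)] The entire function $D_n(x+z/\tau_n)/D_n(x+i/\tau_n)$ converges in distribution to $\zeta(z)/\zeta(i)$.
\end{enumerate}
If they hold, then the limit in {\rm(a)} is locally uniform on $\C^2$, $\tau_{n+1}/\tau_n\to1$, and $\mu$ is flat at $x$.
\end{thm}

\begin{cor}\label{flat}
Let $\mu$ have infinite support and a determinate moment problem. Then {\rm(a)--(e)} hold for some sequence $\tau_n$ if and only if $\mu$ is flat at $x$. If the distribution function of $\mu$ has a derivative $\eta\in(0,\infty)$ at $x$, they hold with $\tau_n=\eta K_n(x,x)$. In particular, they hold at almost every point with respect to the absolutely continuous part of $\mu$.
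\end{cor}

\noindent{\bf Remarks.}\\
(1) Condition (a) itself forces $\tau_n\to\infty$ (Lemma \ref{measure}). Thus (a)$\Rightarrow$(d) is the theorem of Breuer and Strahov with the first two hypotheses deleted and the third reduced to pointwise convergence on $\R^2$.\\
(2) The singular measures of \cite[Theorem 1.1]{B} satisfy (a) at every $x\in(-2,2)$, with $\tau_n=n/(\pi\sqrt{4-x^2})$. This settles the case left open in \cite{BS}.\\
(3) Flatness is derived from (a) in \cite[Theorem 1.3]{ELW} assuming determinacy, a regularly varying scale, and $K_{n+1}(x,x)/K_n(x,x)\to1$. None of these is needed here.

\smallskip
In random matrix theory the measure usually depends on $n$, and many limits other than the sine process occur. Consider therefore an arbitrary sequence of ensembles $(\nu_n,N_n)$ with $N_n\to\infty$, any rescaling being absorbed into $\nu_n$. Let $X_n$ be the counting measure of the particles, $\cD_n$ the characteristic polynomial, and $L_n$ the reproducing kernel of the $n$th ensemble. A \emph{gauge} is a sequence $u_n$ of polynomials with real coefficients. Given a gauge, set
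$$
\Phi_n(z)=e^{u_n(i)-u_n(z)}\frac{\cD_n(z)}{\cD_n(i)},\qquad F_n(\alpha,\beta)=\av{\frac{\Phi_n(\alpha)}{\Phi_n(\beta)}}.
$$

\begin{thm}\label{varying}
For any such sequence of ensembles, the following are equivalent.
\begin{enumerate}
\item[(i)] $X_n$ converges in distribution to a point process $X$.
\item[(ii)] For some gauge, $F_n$ converges locally uniformly on $\Omega$ to a function $F$.
\item[(iii)] For some gauge and every $k$, $\av{\prod_{j=1}^k\Phi_n(\alpha_j)/\Phi_n(\beta_j)}$ converges locally uniformly on $\Omega^k$.
\item[(iv)] For some gauge, $\Phi_n$ converges in distribution to a random entire function $\Phi$.
\end{enumerate}
A gauge satisfying {\rm(ii)} also satisfies {\rm(iii)}, with limit $F^{(k)}$, and {\rm(iv)}. The function $F$ determines the laws of $\Phi$ and $X$. Conversely, the gauge can be chosen so that $F$ depends only on the law of $X$. If $X$ is the sine process, it can be chosen so that $F=\bF$.
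\end{thm}

\noindent{\bf Remarks.}\\
(1) Every local limit theorem for orthogonal polynomial ensembles, in the bulk or at an edge, continuous or discrete, therefore implies a limit theorem for \eqref{averages}. Theorem \ref{cauchy} gives $F$ explicitly when the kernels and the measures converge.\\
(2) The gauge cannot be omitted. For the Gaussian Unitary Ensemble away from the center of the spectrum, a linear gauge is needed \cite[Theorem 1.6]{CHNNR}.\\
(3) For varying measures, $L_n\to\bS$ alone does not suffice. Replacing $\nu_n$ by its $N_n$-point Gauss quadrature preserves $L_n$ but makes the particles deterministic. Then $F_n$ is a function of $\alpha$ times a function of $\beta$ in every gauge, and cannot tend to $\bF$.\\
(4) For a fixed measure and a limit kernel other than $\bS$, we do not prove the full analogue of Theorem \ref{fixed}. We do obtain the limit of \eqref{averages}, with no gauge, in all the classes of Theorem \ref{ELWthm} (Corollary \ref{classes}).

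\smallskip
Section \ref{algebra} collects algebraic identities, and Section \ref{transform} passes to the limit in the Cauchy transform of the kernel. Section \ref{general} contains the concentration inequality and the proof of Theorem \ref{varying}. Theorem \ref{fixed} and Corollary \ref{flat} are proved in Section \ref{bulk}.

\section{Formulas for ratios of characteristic polynomials}\label{algebra}

Fix an ensemble $(\nu,N)$ with kernel $K$ and characteristic polynomial $D$, and put $R(\alpha,\beta)=\av{D(\alpha)/D(\beta)}$. We use the following standard facts. The particles form a determinantal process with kernel $K$ with respect to $\nu$. The Christoffel--Darboux formula reads
\begin{equation}\label{CD}
(a-b)K(a,b)=A(a)B(b)-B(a)A(b),
\end{equation}
with real polynomials $A,B$. For real $b$, the polynomial $K(\cdot,b)$ has only real zeros.

\begin{thm}[{\cite{BDS}, in the form of \cite[Theorem 2.1]{BS}}]\label{det}
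For $k\le N$ and $(\alpha_j,\beta_j)\in\Omega$,
$$
\av{\prod_{j=1}^k\frac{D(\alpha_j)}{D(\beta_j)}}=R^{(k)},\qquad R(\alpha,\beta)=1+(\beta-\alpha)\int\frac{K(t,\alpha)}{t-\beta}\,d\nu(t).
$$
\end{thm}

For a finitely supported $\nu$, this follows by adding $\varepsilon e^{-t^2}dt$ to $\nu$ and letting $\varepsilon\to0$.

\begin{lem}\label{identities}
For $(\alpha,\beta)\in\Omega$,
\begin{equation}\label{insert}
R(\alpha,\beta)K(\beta,\bar\beta)=K(\alpha,\bar\beta)+(\beta-\alpha)\int\frac{K(t,\alpha)K(t,\bar\beta)}{t-\beta}\,d\nu(t).
\end{equation}
Moreover, there is a constant $c\in i\R$ such that for all $a,b\in\C$
\begin{equation}\label{ranktwo}
R(a,i)R(b,-i)-R(a,-i)R(b,i)=c\,(a-b)K(a,b).
\end{equation}
\end{lem}

\begin{proof}
Let $Q=K(\cdot,\bar\beta)$. The reproducing property gives
$$
\int K(t,\alpha)\frac{Q(t)-Q(\beta)}{t-\beta}\,d\nu(t)=\frac{Q(\alpha)-Q(\beta)}{\alpha-\beta}.
$$
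Multiplying by $\beta-\alpha$ and using Theorem \ref{det}, we get \eqref{insert}.

Since $\int K(t,\alpha)d\nu(t)=1$, Theorem \ref{det} and \eqref{CD} also give
$$
R(\alpha,\beta)=\int\frac{(t-\alpha)K(t,\alpha)}{t-\beta}\,d\nu(t)=\hat A(\beta)B(\alpha)-\hat B(\beta)A(\alpha),
$$
where $\hat A(\beta)=\int A(t)(t-\beta)^{-1}d\nu(t)$ and likewise for $\hat B$. Hence \eqref{ranktwo} holds with $c=\hat A(i)\hat B(-i)-\hat A(-i)\hat B(i)$.
\end{proof}

When $R$ is replaced by $\bF$, the left side of \eqref{ranktwo} becomes
\begin{equation}\label{ranktwolimit}
-2\pi ie^{-2\pi}(a-b)\,\bS(a,b).
\end{equation}

\section{Limits of the Cauchy transform of the reproducing kernel}\label{transform}

The integral in \eqref{insert} contains two kernels. Its tail can therefore be estimated with no information about the measure.

\begin{thm}\label{cauchy}
Suppose that for some gauge $e^{-u_n(a)-u_n(b)}L_n(a,b)$ converges locally uniformly on $\C^2$ to $L\not\equiv0$, and $e^{2u_n}d\nu_n$ converges vaguely to $d\nu$. Then $X_n$ converges to the determinantal process with kernel $L$ with respect to $\nu$, and $F_n$ converges locally uniformly on $\Omega$ to
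\begin{equation}\label{Fformula}
F(\alpha,\beta)=\frac1{L(\beta,\bar\beta)}\left(L(\alpha,\bar\beta)+(\beta-\alpha)\int\frac{L(t,\alpha)L(t,\bar\beta)}{t-\beta}\,d\nu(t)\right).
\end{equation}
If $L=\bS$ and $\nu$ is Lebesgue measure, then $F=\bF$.
\end{thm}

\begin{proof}
Denote the gauged kernel and measure by $\tilde L_n$ and $\tilde\nu_n$. They define the same process $X_n$. Its intensity converges, so $X_n$ is tight. The Fredholm series for its Laplace functional converges term by term, and Hadamard's inequality dominates the terms. This proves the first claim.

Choose a real $b$ with $L(\cdot,b)\not\equiv0$. By Hurwitz's theorem, $L(\cdot,b)$ has no nonreal zeros. Since $|L(\beta,b)|^2\le L(\beta,\bar\beta)L(b,b)$, we get $L(\beta,\bar\beta)>0$ for nonreal $\beta$.

Dividing \eqref{insert} by $e^{u_n(\alpha)+u_n(\bar\beta)}$ shows that \eqref{Fformula} holds exactly for $F_n,\tilde L_n,\tilde\nu_n$. We have $\int|\tilde L_n(t,\alpha)|^2d\tilde\nu_n(t)=\tilde L_n(\alpha,\bar\alpha)$. So for $M>|\beta|$,
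$$
\int_{|t|>M}\left|\frac{\tilde L_n(t,\alpha)\tilde L_n(t,\bar\beta)}{t-\beta}\right|d\tilde\nu_n(t)\le\frac{\big(\tilde L_n(\alpha,\bar\alpha)\tilde L_n(\beta,\bar\beta)\big)^{1/2}}{M-|\beta|}.
$$
Vague convergence gives the same bound for $L$ and $\nu$. Now insert a continuous compactly supported cutoff equal to $1$ on $[-M,M]$, let $n\to\infty$, and then let $M\to\infty$. This gives \eqref{Fformula}, locally uniformly.

Finally, $\bS$ is the reproducing kernel of the Paley--Wiener space, which contains the difference quotients of its elements. The computation proving \eqref{insert} thus turns \eqref{Fformula} into
$$
F(\alpha,\beta)=1+(\beta-\alpha)\int\frac{\bS(t,\alpha)}{t-\beta}\,dt.
$$
For $\im\beta>0$ we have $(t-\beta)^{-1}=i\int_0^\infty e^{i\xi(\beta-t)}d\xi$, so the last integral equals $i\int_0^\pi e^{i\xi(\beta-\alpha)}d\xi$. Hence $F=\bF$ there. The lower half-plane follows by conjugation.
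\end{proof}

Given a fixed measure $\mu$, a point $x$ and a scale $\tau_n$, we always take $N_n=n$, $\kappa_n=K_n(x,x)$ and
\begin{equation}\label{scaling}
\nu_n(E)=\kappa_n\,\mu(x+E/\tau_n),\qquad L_n(a,b)=\frac{K_n(x+a/\tau_n,x+b/\tau_n)}{\kappa_n}.
\end{equation}
Then $X_n$ consists of the points $\tau_n(x_j-x)$, and $\cD_n(z)=\tau_n^nD_n(x+z/\tau_n)$.

Our reference example is the \emph{Gaussian sequence}, with $d\mu=e^{-t^2/2}dt$, $x=0$ and $\tau_n=\sqrt n/\pi$. By the classical Hermite asymptotics \cite[Section 8.22]{Sz}, $\kappa_n/\tau_n\to1$ and $L_n\to\bS$ locally uniformly. Theorem \ref{cauchy} applies with $u_n=0$, so $X_n$ tends to the sine process and $F_n\to\bF$. Moreover, $\cD_n(z)/\cD_n(0)\to\zeta(z)$ in distribution by \cite[Theorem 1.6]{CHNNR}.

\begin{cor}\label{classes}
In the setting of Theorem \ref{ELWthm}, the averages in Theorem \ref{fixed}{\rm(d)} converge locally uniformly to $F^{(k)}$. Here $F$ is given by \eqref{Fformula} with $L=L_{\sigma_-,\sigma_+,\theta}$ and $d\nu=\theta\sigma_\pm|t|^{\theta-1}dt$ for $\pm t>0$.
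\end{cor}

\begin{proof}
Since $\mu$ is determinate and has no atom at $x$, we have $\kappa_n\to\infty$ and $g(\tau_n)/\kappa_n\to1$. Regular variation gives $\nu_n([0,s))\to\sigma_+s^\theta$ and $\nu_n((-s,0))\to\sigma_-s^\theta$ for $s>0$. Apply Theorem \ref{cauchy} with $u_n=0$, and then the implication (ii)$\Rightarrow$(iii) of Theorem \ref{varying}.
\end{proof}

This covers hard edges, Fisher--Hartwig singularities and jumps of the weight.

\section{Universality for arbitrary sequences of ensembles}\label{general}

Write $X(f)=\sum_jf(x_j)$, and for $y>0$ let
$$
d_y(s,t)=\frac{y\,|s-t|}{|s-iy|\,|t-iy|}.
$$
Theorem \ref{varying} rests on the following lemma.

\begin{lem}\label{subgauss}
Let $f$ be real with $|f(s)-f(t)|\le\Lambda\,d_y(s,t)$ for all $s,t\in\R$. Then in every ensemble $(\nu,N)$,
$$
\Var X(f)\le\frac{\Lambda^2}4,\qquad \av{e^{X(f)-\av{X(f)}}}\le e^{\Lambda^2/8}.
$$
\end{lem}

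Breuer and Duits obtained concentration from variance bounds in \cite{BD1}. In \cite[Section 5]{BD2} they compared $\Var X(f)$ with the variance for a resolvent, which they then bounded under hypotheses on the measure. We use their comparison, and show that no such hypotheses are needed.

\begin{proof}
Let $P$ be the projection in $L^2(\nu)$ with kernel $K$, and let $r(t)=y/(t-iy)$. Then $|r(s)-r(t)|=d_y(s,t)$. By \eqref{CD}, the commutator $[P,r]$ has kernel
$$
K(s,t)\big(r(t)-r(s)\big)=y^{-1}\big(A(s)B(t)-B(s)A(t)\big)r(s)r(t),
$$
so its rank is at most two. The function $r_0=r-i/2$ has modulus $1/2$ on $\R$, and
$$[P,r]=Pr_0(1-P)-(1-P)r_0P$$
is block off-diagonal. Hence $\|[P,r]\|\le1/2$, and the Hilbert--Schmidt norm satisfies $\|[P,r]\|_2^2\le1/2$. Therefore
$$
\Var X(f)=\frac12\iint(f(s)-f(t))^2K(s,t)^2d\nu(s)d\nu(t)\le\frac{\Lambda^2}2\|[P,r]\|_2^2\le\frac{\Lambda^2}4.
$$
The function $f$ is bounded. The second derivative of $\psi(\xi)=\log\av{e^{\xi X(f)}}$ is the variance of $X(f)$ in the ensemble $(e^{\xi f}\nu,N)$, to which the same bound applies. Thus $\psi(1)-\psi'(0)\le\Lambda^2/8$.
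\end{proof}

If $s=y\tan\vartheta$ and $t=y\tan\vartheta'$, then $d_y(s,t)=|\sin(\vartheta-\vartheta')|$. Consequently, for a locally Lipschitz $f$ that tends to zero at $\pm\infty$, we may take
\begin{equation}\label{Lambda}
\Lambda=\frac{\pi}{2y}\,\big\|(t^2+y^2)f'(t)\big\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{varying}]
We begin with (i)$\Rightarrow$(ii), in three steps.

\emph{Step 1: local moments.} Let $f$ be real, Lipschitz and compactly supported. The variables $X_n(f)$ are tight and have bounded variances by Lemma \ref{subgauss}, so their means are bounded. The lemma then gives
\begin{equation}\label{expmoments}
\sup_n\av{e^{X_n(f)}}<\infty.
\end{equation}
By uniform integrability, the intensity measure $\rho_n$ of $X_n$ converges vaguely to the intensity measure $\rho$ of $X$, which is locally finite.

\emph{Step 2: the gauge.} Let $\chi(t)=\min(1,\max(2-|t|,0))$. For a positive integer $M$ and $|z|<M$, put
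$$
h_{M,z}(t)=\big(1-\chi(t/M)\big)\Log(1-z/t),\qquad U_{n,M}(z)=\int h_{M,z}\,d\rho_n,
$$
where $h_{M,z}(t)=0$ for $|t|\le M$. Choose an integer-valued function $p(t)\ge0$, constant on each set $j\le|t|<j+1$ and zero for $|t|<1$, such that $\int2^{-p(t)}d\rho(t)<\infty$. Define
$$
V_M(z)=\int\Big(h_{M,z}(t)+\sum_{l=1}^{p(t)}\frac{z^l}{l\,t^l}\Big)d\rho(t).
$$
The integrand is at most $2^{-p(t)}$ in modulus for $|t|\ge2M$. Thus $U_{n,M}$ and $V_M$ are analytic in $|z|<M$, and both are real for real $z$. For fixed $M'\ge M$,
$$
(U_{n,M}-V_M)-(U_{n,M'}-V_{M'})=\int(h_{M,z}-h_{M',z})\,d(\rho_n-\rho).
$$
This tends to zero uniformly for $|z|\le M/2$, since the integrand is jointly continuous and vanishes for $|t|\ge2M'$. If $M_n\to\infty$ slowly enough, it still tends to zero with $M'=M_n$, for each fixed $M$. Let $u_n$ be a Taylor polynomial of $U_{n,M_n}-V_{M_n}$ that is within $1/n$ of it on $|z|\le M_n/2$. Then for every $M$,
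\begin{equation}\label{gauge}
U_{n,M}-V_M-u_n\to0\quad\text{uniformly on }|z|\le M/2.
\end{equation}

\emph{Step 3: the limit.} Let $(\alpha,\beta)$ lie in a compact subset of $\Omega$. Choose $M_0$ with $|\alpha|,|\beta|\le M_0/2$ on this set, and let $M\ge M_0$. Put
$$
H_M=h_{M,\alpha}-h_{M,\beta},\qquad\varphi_M(t)=\frac{\alpha-t}{\beta-t}\,e^{-H_M(t)}.
$$
The function $\varphi_M$ is continuous and equals $1$ for $|t|\ge2M$. By \eqref{gauge},
\begin{equation}\label{split}
\Pi_n:=\frac{\Phi_n(\alpha)}{\Phi_n(\beta)}=\Pi_{n,M}\,e^{Y_{n,M}+\varepsilon_{n,M}},
\end{equation}
where $\varepsilon_{n,M}$ is deterministic and tends to zero as $n\to\infty$, and
$$
\Pi_{n,M}=e^{V_M(\alpha)-V_M(\beta)}\prod_{t\in X_n}\varphi_M(t),\qquad Y_{n,M}=X_n(H_M)-\av{X_n(H_M)}.
$$

For fixed $M$ we have $|\varphi_M|\le\exp(C_M\chi(\cdot/2M))$. By \eqref{expmoments}, $\Pi_{n,M}$ is bounded in every $L^q$, $q<\infty$. It is also a continuous function of $X_n$. Hence $\av{\Pi_{n,M}}$ converges to a number $c_M$ that depends only on $\alpha,\beta$ and the law of $X$.

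For $|z|\le M/2$, differentiation gives $|h_{M,z}'(t)|\le6|z|/t^2$ for almost every $|t|\ge M$. By \eqref{Lambda} with $y=M$, Lemma \ref{subgauss} applies to $\re H_M$ and $\im H_M$ with $\Lambda=6\pi(|\alpha|+|\beta|)/M$. So every exponential moment of $M|Y_{n,M}|$ is bounded uniformly in $n$ and $M$.

Taking $M=M_0$ in \eqref{split} and using H\"older's inequality, we find that $\|\Pi_n\|_{L^2}$ is bounded, uniformly on the compact set. Since $|e^{-w}-1|\le|w|e^{|w|}$, for every $M\ge M_0$ we get
$$
\limsup_n|F_n(\alpha,\beta)-c_M|\le\limsup_n\|\Pi_n\|_{L^2}\,\big\|e^{-Y_{n,M}-\varepsilon_{n,M}}-1\big\|_{L^2}\le\frac CM,
$$
with $C$ independent of $M$. Hence $F_n$ converges pointwise to $F=\lim_Mc_M$. The $F_n$ are analytic and locally bounded, so the convergence is locally uniform. This proves (ii), with $F$ depending only on the law of $X$.

\smallskip
(ii)$\Rightarrow$(iii). By Theorem \ref{det}, the average in (iii) equals $F_n^{(k)}$ once $N_n\ge k$, because the gauge factors come out of the rows and columns in \eqref{Fk}. So it converges locally uniformly where the $2k$ arguments are distinct. It is analytic on all of $\Omega^k$. Every point of $\Omega^k$ is the center of a small polydisc with distinct radii, whose distinguished boundary avoids all coincidences. Cauchy's formula extends the convergence to a neighborhood of that point.

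\smallskip
(iii)$\Rightarrow$(iv). We have
$$|\Phi_n(z)|^2=\frac{\Phi_n(z)\Phi_n(\bar z)}{\Phi_n(i)\Phi_n(-i)},$$
so $\av{|\Phi_n(z)|^2}$ is locally bounded. By the mean value inequality and Montel's theorem, $\Phi_n$ is tight. Any subsequential limit $\Phi$ has $\Phi(i)=1$, and hence has no nonreal zeros by Hurwitz's theorem.

For nonreal $z$ put
$$
G_n(z)=\frac{\Phi_n'(z)}{\Phi_n(z)}=\sum_{t\in X_n}\frac1{z-t}-u_n'(z).
$$
Differentiate (iii) once in each $\alpha_j$ at $\alpha_j=\beta_j=z_j$. This shows that $\av{\prod_jG_n(z_j)}$ converges to a limit determined by $F$. Since $\overline{G_n(z)}=G_n(\bar z)$, the same holds for all joint moments of the real and imaginary parts of the $G_n(z_j)$.

The function $(z-t)^{-1}$ is Lipschitz in $t$ for $d_1$. By Lemma \ref{subgauss} and convergence of the means, these variables have bounded exponential moments. The limiting moments therefore determine the finite-dimensional distributions of $\Phi'/\Phi$. Together with $\Phi(i)=1$, they determine the law of $\Phi$. This proves (iv), and shows that $F$ determines the law of $\Phi$.

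\smallskip
(iv)$\Rightarrow$(i). Since $\Phi(i)=1$, Hurwitz's theorem shows that $X_n$ converges to the zero set of $\Phi$, counted with multiplicity.

\smallskip
Finally, suppose that $X$ is the sine process. Apply Steps 1--3 both to $X_n$ and to the Gaussian sequence. This gives gauges $u_n$ and $v_n$ with the same limit $F$. The Gaussian averages without gauge tend to $\bF$, which has no zeros, so $e^{v_n(\beta)-v_n(\alpha)}\to F/\bF$ locally uniformly. This limit equals $1$ at $\alpha=\beta$, so it has no zeros by Hurwitz's theorem. The gauge $u_n-v_n$ for $X_n$ therefore has the limit $\bF$.
\end{proof}

\section{Universality for a fixed measure}\label{bulk}

We take $x=0$ and use the notation \eqref{scaling}. Let $d\omega_n=K_n(t,t)d\mu(t)$, so that the intensity of $X_n$ is $\rho_n(E)=\omega_n(E/\tau_n)$. In the three lemmas below, $\tau_n$ is an arbitrary positive sequence. The first lemma is a variant of classical results of P\'olya on limits of polynomials with real zeros.

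\begin{lem}\label{upgrade}
Let $c_n$ be real constants such that $c_nL_n(a,b)\to\bS(a,b)$ for all real $a\ne b$. Then $c_n\to1$ and $L_n\to\bS$ locally uniformly on $\C^2$.
\end{lem}

\begin{proof}
Fix $b\in\R$ and let $f_n=c_nL_n(\cdot,b)$. The closed sets
$$\{t\in[b+\tfrac14,b+\tfrac12]:f_n(t)\ge\tfrac12\text{ for all }n\ge m\},\qquad m=1,2,\ldots,$$
cover $[b+\frac14,b+\frac12]$. By Baire's theorem, one of them contains an interval $[t_0-\delta,t_0+\delta]$. For large $n$ we can thus write $f_n(t_0+z)=f_n(t_0)\prod_j(1-z/t_j)$, with real $t_j$ and $|t_j|>\delta$. Put $s_1=\sum t_j^{-1}$ and $s_2=\sum t_j^{-2}$. Then
$$
\tfrac12\le f_n(t_0\pm\delta)\le f_n(t_0)e^{\mp\delta s_1},\qquad
\tfrac14\le f_n(t_0+\delta)f_n(t_0-\delta)\le f_n(t_0)^2e^{-\delta^2s_2},
$$
so $s_1$ and $s_2$ are bounded in $n$. The inequality $|1-w|\le\exp(-\re w+|w|^2/2)$ now shows that $f_n$ is locally bounded on $\C$. By Vitali's theorem, $f_n\to\bS(\cdot,b)$ locally uniformly. As $L_n(0,0)=1$, we get $c_n\to1$.

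Write $[a,b]=(a-b)L_n(a,b)$. Formula \eqref{CD} gives
$$
[z,w]\,[0,\tfrac12]=[z,0]\,[w,\tfrac12]-[z,\tfrac12]\,[w,0],
$$
and $[0,\frac12]\to-1/\pi$. So $[z,w]$ converges locally uniformly. By the maximum principle so does $L_n$, and the limit is $\bS$ by the identity theorem.
\end{proof}

\begin{lem}\label{slow}
If $\limsup_n|\rho_n([-M,M])-2M|\le3$ for every $M>0$, then $\tau_{n+1}/\tau_n\to1$.
\end{lem}

\begin{proof}
Otherwise there are $\lambda>1$ and infinitely many pairs $l,m$ with $|l-m|=1$ and $\tau_l\ge\lambda\tau_m$. Since $\omega_{n+1}-\omega_n=p_n^2\mu$ is a probability measure,
$$
\rho_l([-\lambda M,\lambda M])\le\omega_l([-M/\tau_m,M/\tau_m])\le\rho_m([-M,M])+1.
$$
Hence $2\lambda M-3\le2M+4$, which is false for large $M$.
\end{proof}

\begin{lem}\label{measure}
If {\rm(a)} holds, then $\tau_n\to\infty$, $\tau_{n+1}/\tau_n\to1$, $\nu_n$ converges vaguely to Lebesgue measure, and $\mu$ is flat at $0$.
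\end{lem}

\begin{proof}
Let $t_1<t_2<\cdots$ be the zeros of $tL_n(t,0)$. The Markov--Stieltjes inequalities \cite[Section I.5]{F} state that for $j<l$
$$
\sum_{j<q<l}\frac1{L_n(t_q,t_q)}\le\nu_n([t_j,t_l])\le\sum_{j\le q\le l}\frac1{L_n(t_q,t_q)}.
$$
By Lemma \ref{upgrade} and Hurwitz's theorem, the zeros converge locally to the integers, and $L_n(t,t)\to1$ locally uniformly. So for every bounded interval $I$,
\begin{equation}\label{MS}
\limsup_n\big|\nu_n(I)-|I|\big|\le3.
\end{equation}
The same holds for $\rho_n=L_n(t,t)\nu_n$, and Lemma \ref{slow} gives $\tau_{n+1}/\tau_n\to1$.

Suppose that $\tau_n\le T$ along a subsequence, and choose $s$ with $\mu([-s/T,s/T])>0$. Along it,
$$\frac{\nu_n([-M,M])}{\nu_n([-s,s])}\le\frac{\mu(\R)}{\mu([-s/T,s/T])}.$$
This contradicts \eqref{MS} for large $M$. Thus $\tau_n\to\infty$.

We now remove the error in \eqref{MS} by looking at the same intervals at a later index. Fix a large $\lambda$, and let $m=m(n)$ be the first index after $n$ with $\tau_m\ge\lambda\tau_n$. Then $\lambda_n=\tau_m/\tau_n\to\lambda$, and for bounded intervals $I,J$ of positive length
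$$
\frac{\nu_n(I)}{\nu_n(J)}=\frac{\mu(I/\tau_n)}{\mu(J/\tau_n)}=\frac{\nu_m(\lambda_nI)}{\nu_m(\lambda_nJ)}.
$$
By \eqref{MS} and monotonicity, all limit points of this ratio lie between $\frac{\lambda|I|-3}{\lambda|J|+3}$ and $\frac{\lambda|I|+3}{\lambda|J|-3}$. Letting $\lambda\to\infty$ gives $\nu_n(I)/\nu_n(J)\to|I|/|J|$. Applying \eqref{MS} to $J$ and letting $|J|\to\infty$, we obtain $\nu_n(I)\to|I|$.

Finally, as $\varepsilon\downarrow0$ we can choose $n=n(\varepsilon)\to\infty$ with $\varepsilon\tau_n\to1$. Then $\mu(\varepsilon I)/\mu(\varepsilon J)=\nu_n(\varepsilon\tau_nI)/\nu_n(\varepsilon\tau_nJ)\to|I|/|J|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Assume (a). Lemmas \ref{upgrade} and \ref{measure} give the last sentence of the theorem. They also show that Theorem \ref{cauchy} applies with $u_n=0$, so $F_n\to\bF$. Theorem \ref{varying} then gives (d), and shows that $\Phi_n$ has the same limit law as for the Gaussian sequence, which is (e).

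Clearly (d) implies (c). If (c) holds, then \eqref{ranktwo} and \eqref{ranktwolimit} give the hypothesis of Lemma \ref{upgrade}, and hence (a). Hurwitz's theorem shows that (e) implies (b). It remains to prove that (b) implies (a).

Assume (b). By Theorem \ref{varying} there is a gauge with $F_n\to\bF$, and we may take $u_n(0)=0$. Multiply \eqref{ranktwo} by $e^{u_n(i)+u_n(-i)-u_n(a)-u_n(b)}$, use \eqref{ranktwolimit}, and divide by $a-b$. We find that constant multiples of $e^{-u_n(a)-u_n(b)}L_n(a,b)$ converge locally uniformly to $\bS$. Setting $a=b=0$ shows that the constants tend to $1$. Thus
\begin{equation}\label{gaugedkernel}
e^{-u_n(a)-u_n(b)}L_n(a,b)\to\bS(a,b)\quad\text{locally uniformly on }\C^2.
\end{equation}
We must show that $u_n\to0$ locally uniformly.

By Step 1 of Section \ref{general}, $\rho_n$ converges vaguely to Lebesgue measure, so $\tau_{n+1}/\tau_n\to1$ by Lemma \ref{slow}. For large $m$, let $n=n(m)$ be the largest index below $m$ with $\tau_n\le\tau_m/2$, and put $\lambda_m=\tau_m/\tau_n$. Then $n(m)\to\infty$, $\lambda_m\ge2$ and $\lambda_m\to2$. Define
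$$
g_m(z)=\Big(\frac{\kappa_n}{\kappa_m}\Big)^{1/2}e^{u_n(z)-u_m(\lambda_mz)},\qquad
q_m(z)=\frac{K_n(z/\tau_n,\bar z/\tau_n)}{K_m(z/\tau_n,\bar z/\tau_n)}.
$$
Since $\bS(z,\bar z)\ge1$, \eqref{gaugedkernel} gives, locally uniformly,
$$
q_m(z)=(1+o(1))\,|g_m(z)|^2\,\frac{\bS(z,\bar z)}{\bS(2z,2\bar z)}.
$$
We have $q_m\le1$ because $n<m$. So the entire functions $g_m$ form a normal family. Let $g$ be a subsequential limit. On the real line, $g\ge0$ and $q_m\to g^2$ locally uniformly along the subsequence.

The measure $\rho_n$ has density $q_m$ with respect to the measure $E\mapsto\rho_m(\lambda_mE)$. These two measures tend to $dt$ and $2\,dt$ respectively. Hence $2g^2=1$ on $\R$, and $g\equiv2^{-1/2}$. It follows that $g_m(z)/g_m(0)\to1$ along the whole sequence, and therefore
$$
u_{n(m)}(z)-u_m(\lambda_mz)\to0\quad\text{locally uniformly.}
$$

Fix $r>0$ and let $s_m=\max_{|z|\le r}|u_m(z)|$. Since $u_n(0)=0$ and $\lambda_m\ge2$, the Schwarz lemma gives
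$$
s_m\le\tfrac12s_{n(m)}+o(1).
$$
As $n(m)<m$, induction shows that $s_m$ is bounded. As $n(m)\to\infty$, we then get $\limsup s_m\le\frac12\limsup s_m$, so $s_m\to0$. Now \eqref{gaugedkernel} is (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
Flatness is necessary by Theorem \ref{fixed}. If $\mu$ is flat at $x$, Theorem \ref{ELWthm} applies with $g(r)=1/\mu([x,x+1/r))$ and $\sigma_\pm=\theta=1$. This gives (a), and $\tau_n\to\infty$ by Lemma \ref{measure}. If the derivative at $x$ is $\eta$, we can take $g(r)=r/\eta$ and $h(r)=\eta r$. The last assertion follows from Lebesgue's differentiation theorem.
\end{proof}

\end{document}
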